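\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\ypqr}{Y_{a,b,c}}

\title{Explicit coordinates and sign-coherence for 2-roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be the Weyl group of a simply laced Dynkin diagram $\ypqr$ with three branches of arbitrary lengths. Green and Xu constructed a canonical basis of 2-roots for a codimension-$1$ submodule of the symmetric square of the reflection representation, and proved that $W$ acts on this basis by column sign-coherent integer matrices. We give a short proof of both results by writing down the coordinates of an arbitrary 2-root. Their signs are controlled by two elementary inequalities for the coefficients of a single root. The proof applies equally to real and imaginary roots.
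\end{abstract}

\maketitle

\section*{Introduction}

Two orthogonal roots $x$ and $y$ of a Kac--Moody algebra determine a {\it 2-root}, the symmetric tensor $x \vee y = x \otimes y + y \otimes x$. These tensors were introduced by Green and Xu \cite{gx}, who studied them for the Weyl group $W$ of the diagram $\ypqr$ in Figure \ref{fig:Y}. If $V$ is the reflection representation of $W$, then the 2-roots lie in the kernel $M$ of the invariant form, viewed as a linear functional on $S^2(V)$. The main theorem of \cite{gx} says that $M$ has a basis $\B$ of 2-roots that behaves like a simple system: the coordinates of any 2-root formed from real roots are integers of like sign, so that $W$ acts by column sign-coherent integer matrices \cite[Theorems 1.8, 5.1 and 5.2]{gx}.

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=0.4em,inner sep=0.5pt}]
\node[v,label=below:{$0$}] (o) at (0,0) {};
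\node[v,label=below:{$1=p$}] (p1) at (1.3,0) {};
\node[v,label=below:{$2$}] (p2) at (2.6,0) {};
\node[v,label=below:{$\ell$}] (pl) at (4.6,0) {};
\node[v,label=above:{$q$}] (q1) at (-1.1,0.5) {};
\node[v] (ql) at (-2.9,1.3) {};
\node[v,label=below:{$r$}] (r1) at (-1.1,-0.5) {};
\node[v] (rl) at (-2.9,-1.3) {};
\draw (q1)--(o)--(r1) (o)--(p1)--(p2);
\draw[dashed] (p2)--(pl) (q1)--(ql) (r1)--(rl);
\end{tikzpicture}
\caption{The diagram $\ypqr$, with one branch numbered}
\label{fig:Y}
\end{figure}

The proof of sign-coherence in \cite{gx}, which is based on an argument of Howlett, is an induction on length in $W$. It rests on the description of root stabilizers by Brink \cite{brink} and Allcock \cite{allcock}, on a study of the orbits of 2-roots, and on a formula for the action of the simple reflections on $\B$. Related positivity theorems for products of more than two orthogonal roots have since been obtained by rewriting methods in certain finite types \cite{green, gx2}, but we know of no other proof that covers all the diagrams $\ypqr$.

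We give a direct proof that needs none of these ingredients. A single identity (Proposition \ref{prop:expansion}) shows that $\B$ is a basis (Theorem \ref{thm:basis}) and gives the coordinates of $x \vee y$ in terms of the differences between consecutive coefficients of $x$ and $y$ along the branches. Two inequalities for these differences, each obtained by applying one reflection (Lemma \ref{lem:oneroot}), then determine the signs of the coordinates (Theorems \ref{thm:coherence} and \ref{thm:matrices}). The roots $x$ and $y$ need not be real.

The differences themselves are familiar from the theory of Fuchsian differential equations, where they appear as multiplicities of eigenvalues \cite{cb, oshima}. In that setting, \eqref{eq:form} below is the bilinear version of Katz's index of rigidity \cite{katz}, and Lemma \ref{lem:oneroot} is a variant of inequalities of Oshima \cite[Lemma 7.2]{oshima}; see also \cite[\S1]{oshima2}. We prove both statements here. As far as we know, the expansion in Proposition \ref{prop:expansion} and its application to sign-coherence are new.

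The paper has two sections. Section \ref{sec:basis} computes coordinates with respect to $\B$, and Section \ref{sec:coherence} determines their signs.

\section{Coordinates in the canonical basis}\label{sec:basis}

Let $a, b, c \geq 1$, and let $\Gamma = \ypqr$ be the tree with $n = a+b+c+1$ vertices obtained by joining paths with $a$, $b$ and $c$ vertices to a central vertex $0$. Let $V$ be the real vector space whose basis is the set $\Pi = \{\al_i : i \in \Gamma\}$ of simple roots. The symmetric form $B$ on $V$ is given by $B(\al_i, \al_i) = 2$, by $B(\al_i, \al_j) = -1$ for adjacent $i$ and $j$, and by $B(\al_i, \al_j) = 0$ otherwise. The Weyl group $W$ preserves $B$, and contains the reflection $s_\gamma(x) = x - B(x, \gamma)\gamma$ for each real root $\gamma \in W(\Pi)$. The word {\it root} will mean any real or imaginary root of the associated Kac--Moody algebra; all roots lie in $\Z\Pi$.

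The space $S^2(V)$ of symmetric tensors has a {\it standard basis} consisting of the $\binom{n+1}{2}$ elements $\al_i \vee \al_j$, where $i = j$ is allowed. The kernel of the functional $x \vee y \mapsto 2B(x,y)$ is a $W$-submodule $M$ of codimension $1$.

\begin{notation}\label{not:branches}
We write $x_i$ for the coefficient of $\al_i$ in $x \in V$. The neighbours of $0$ are called $p$, $q$ and $r$, and the {\it $p$-branch} is the path from $0$ through $p$ to an endpoint of $\Gamma$. When we work with one branch, we take it to be the $p$-branch and number its vertices $0, 1, \ldots, \ell$ as in Figure \ref{fig:Y}. Every definition and statement made in this way applies to all orderings of $p$, $q$ and $r$.
\end{notation}

For each vertex $i$ with $1 \leq i \leq \ell$, put
$$
\theta_i = \al_q + \al_r + 2(\al_0 + \cdots + \al_{i-1}) + \al_i,
$$
which is the highest root of a subsystem of type $D_{i+3}$. We also need the type $A_3$ roots
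$$
\eta_{q,r} = \al_q + \al_0 + \al_r
\qquad \text{and} \qquad
\eta_i = \al_{i-1} + \al_i + \al_{i+1} \quad (1 \leq i < \ell).
$$
The following is \cite[Definition 1.7]{gx}, written out in our notation.

\begin{defn}\label{def:basis}
The {\it canonical basis} $\B$ consists of
\begin{itemize}
\item[(1)] the three elements $\al_0 \vee \eta_{q,r}$, $\al_0 \vee \eta_{p,r}$ and $\al_0 \vee \eta_{p,q}$;
\item[(2)] the $n-1$ elements $\al_i \vee \theta_i$, where $i \neq 0$;
\item[(3)] the $n-4$ elements $\al_i \vee \eta_i$, where $i$ has degree $2$ in $\Gamma$;
\item[(4)] the $\binom{n}{2} - (n-1)$ elements $\al_i \vee \al_j$, where $i$ and $j$ are distinct and not adjacent.
\end{itemize}
\end{defn}

In each case the two factors are orthogonal positive real roots, so $\B \subset M$.

\begin{defn}\label{def:tails}
Let $x, y \in V$. The {\it differences} of $x$ along the $p$-branch are the numbers $x'_k = x_k - x_{k+1}$ for $0 \leq k \leq \ell$, where $x_{\ell+1} = 0$. For $0 \leq i \leq \ell$, we define
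$$
T_i = T_i(x,y) = \sum_{k=i}^{\ell} x'_k y'_k .
$$
The vertex $0$ lies on all three branches, so we write $T_0^p$ for $T_0$ when the branch needs to be specified.
\end{defn}

Note that $x_i = \sum_{k \geq i} x'_k$. Multiplying out shows that
$$
T_0^p = x_0y_0 + 2\sum_{k=1}^{\ell} x_ky_k - \sum_{k=1}^{\ell} (x_{k-1}y_k + x_ky_{k-1}),
$$
and summing over the three branches gives
\begin{equation}\label{eq:form}
B(x,y) = T_0^p + T_0^q + T_0^r - x_0y_0 .
\end{equation}

Let $d_{ij}$ be the coefficient of $\al_j$ in $\theta_i$ if $i \neq 0$, and let $d_{0j} = 0$, so that $d_{0j}T_0 = 0$ for any choice of branch.

\begin{prop}\label{prop:expansion}
Let $\zeta = \al_0 \vee (\al_0 + \al_p + \al_q + \al_r)$. For all $x, y \in V$, we have
\begin{equation}\label{eq:expansion}
x \vee y + B(x,y)\,\zeta = \sum_{v \in \B} \lambda_v v,
\quad \text{where} \quad
\lambda_v = \begin{cases}
T_0^p & \text{if } v = \al_0 \vee \eta_{q,r};\\
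T_i & \text{if } v = \al_i \vee \theta_i;\\
x_iy_i - T_i & \text{if } v = \al_i \vee \eta_i;\\
x_iy_j + x_jy_i - d_{ij}T_i - d_{ji}T_j & \text{if } v = \al_i \vee \al_j.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
We compare coefficients in the standard basis. In $x \vee y$, the coefficient of $\al_i \vee \al_i$ is $x_iy_i$, and that of $\al_i \vee \al_j$ for $i \neq j$ is $x_iy_j + x_jy_i$. There is no basis element of type (3) at the endpoint $\ell$, but since $x_\ell y_\ell - T_\ell = 0$, we need not treat this vertex separately.

On the right hand side, $\al_0 \vee \al_0$ has coefficient $T_0^p + T_0^q + T_0^r = x_0y_0 + B(x,y)$, and $\al_i \vee \al_i$ for $i \neq 0$ has coefficient $T_i + (x_iy_i - T_i) = x_iy_i$. If $i$ and $j$ are distinct and not adjacent, then $\al_i \vee \al_j$ can occur only in itself, in $\al_i \vee \theta_i$ and in $\al_j \vee \theta_j$, and its total coefficient is $x_iy_j + x_jy_i$. These values agree with the left hand side.

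It remains to consider $\al_{i-1} \vee \al_i$ for $1 \leq i \leq \ell$. The elements $\al_i \vee \theta_i$ and $\al_i \vee \eta_i$ contribute $2T_i + (x_iy_i - T_i) = x_iy_i + T_i$. If $i > 1$, the only other contribution is $x_{i-1}y_{i-1} - T_{i-1}$, from $\al_{i-1} \vee \eta_{i-1}$, and the total is
$$
x_{i-1}y_{i-1} + x_iy_i - x'_{i-1}y'_{i-1} = x_{i-1}y_i + x_iy_{i-1}.
$$
If $i = 1$, the other contributions come from $\al_0 \vee \eta_{p,r}$ and $\al_0 \vee \eta_{p,q}$, and by \eqref{eq:form} they add up to $T_0^q + T_0^r = x_0y_0 - T_0^p + B(x,y)$. The same calculation then gives $x_0y_1 + x_1y_0 + B(x,y)$, as required.
\end{proof}

\begin{theorem}[Green, Xu]\label{thm:basis}
The set $\B$ is a basis for $M$. The coordinates of a 2-root $x \vee y$ in this basis are integers, namely the numbers $\lambda_v$ of \eqref{eq:expansion}.
\end{theorem}

\begin{proof}
Definition \ref{def:basis} lists $\binom{n+1}{2} - 1 = \dim(M)$ elements of $M$. Together with $\zeta$ they span $S^2(V)$ by Proposition \ref{prop:expansion}, so they are linearly independent. For the second assertion, take $x, y \in \Z\Pi$ with $B(x,y) = 0$ in \eqref{eq:expansion}.
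\end{proof}

\section{Sign-coherence}\label{sec:coherence}

In Section \ref{sec:coherence}, we show that the numbers $\lambda_v$ are nonnegative when $x$ and $y$ are orthogonal positive roots. We use only the following standard properties of roots; see \cite[\S1.3, Lemma 1.6, Proposition 3.7, \S5.3]{kac} for the first two.
\begin{itemize}
\item[(R1)] The set of roots is stable under $W$ and under negation, and every root is positive or negative.
\item[(R2)] The support $\{i : x_i \neq 0\}$ of a root $x$ is connected.
\item[(R3)] The roots supported on a path $P$ in $\Gamma$ form a root system of type $A$. Its positive roots, all of which are real, are the sums of the simple roots along the subpaths of $P$.
\end{itemize}
We call a sum as in (R3) a {\it path root}.

\begin{lemma}\label{lem:oneroot}
Let $x$ be a positive root, and consider its differences along the $p$-branch.
\begin{itemize}
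\item[{\rm (i)}] If $0 \leq j \leq \ell$ and $x_j > 0$, then $0 \leq x'_k \leq x_j$ for all $j \leq k \leq \ell$.
\item[{\rm (ii)}] If $x_q > 0$, then $x'_k \leq x_q$ for all $0 \leq k \leq \ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be a path root whose support misses some vertex in the support of $x$. The root $s_\gamma(x) = x - B(x,\gamma)\gamma$ still has a positive coefficient at that vertex, so it is positive by (R1). It follows that $B(x, \gamma) \leq x_e$ for every vertex $e$ in the support of $\gamma$.

For (i), we have $x'_\ell = x_\ell \geq 0$. If $j \leq k < \ell$, take $\gamma = \al_{k+1} + \cdots + \al_\ell$, which misses $j$. Then $B(x,\gamma) = x_\ell - x'_k$ is at most $x_\ell$, so $x'_k \geq 0$. The upper bound follows because $x_j = \sum_{k \geq j} x'_k$.

For (ii), take the path root $\gamma$ that runs from $k$ to the endpoint $e$ of the $r$-branch, which misses $q$. By \eqref{eq:form}, we have $B(x,\gamma) = x'_k + (x_0 - x_q) + x_e - x_0$. This is at most $x_e$, so $x'_k \leq x_q$.
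\end{proof}

\begin{lemma}\label{lem:tworoots}
Let $x$ and $y$ be orthogonal positive roots, and let $0 \leq i \leq \ell$.
\begin{itemize}
\item[{\rm (i)}] We have $0 \leq T_i \leq x_iy_i$.
\item[{\rm (ii)}] If $j$ is a vertex such that $d_{ij}$, $x_i$ and $y_j$ are all positive, then $T_i \leq x_iy_j$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x_i, y_i > 0$, then the $x'_k$ and $y'_k$ with $k \geq i$ are nonnegative by Lemma \ref{lem:oneroot} (i), and their sums are $x_i$ and $y_i$. This proves (i) in this case. Otherwise we may assume that $x_i = 0$. By (R2), the support of $x$ is then either disjoint from $\{i+1, \ldots, \ell\}$ or contained in it. In the first case every term of $T_i$ is zero, and in the second case \eqref{eq:form} gives $T_i = B(x,y) = 0$. This completes the proof of (i).

In (ii), we have $j \in \{0, \ldots, i\} \cup \{q, r\}$, so Lemma \ref{lem:oneroot} gives $x'_k \geq 0$ and $y'_k \leq y_j$ for all $k \geq i$. Therefore $T_i \leq y_j \sum_{k \geq i} x'_k = x_iy_j$.
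\end{proof}

\begin{theorem}\label{thm:coherence}
Let $x$ and $y$ be orthogonal roots of type $\ypqr$, real or imaginary. The coordinates of $x \vee y$ with respect to $\B$ are integers of like sign, and they are nonnegative if $x$ and $y$ are positive.
\end{theorem}

\begin{proof}
Negating $x$ or $y$ negates $x \vee y$, so we may assume that both roots are positive. By Theorem \ref{thm:basis}, it suffices to show that $\lambda_v \geq 0$ for all $v \in \B$. For the elements of types (1), (2) and (3), this is Lemma \ref{lem:tworoots} (i). For those of type (4), we must prove that
\begin{equation}\label{eq:goal}
d_{ij}T_i + d_{ji}T_j \leq x_iy_j + x_jy_i
\end{equation}
whenever $i$ and $j$ are distinct and not adjacent.

The right hand side is nonnegative, so by symmetry we may assume that $d_{ij}T_i > 0$. Then $i \neq 0$, and $x_i, y_i > 0$ by Lemma \ref{lem:tworoots} (i). Number the branch containing $i$. After exchanging $q$ and $r$ if necessary, we have either $j = q$ and $d_{ij} = 1$, or $0 \leq j \leq i-2$ and $d_{ij} = 2$.

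Suppose first that $x_j$ and $y_j$ are both positive. Lemma \ref{lem:tworoots} (ii) shows that $T_i$ is at most each of $x_iy_j$ and $x_jy_i$, which proves \eqref{eq:goal} if $d_{ji} = 0$. If $d_{ji} > 0$, then $j = q$, $i = p$ and $d_{ij} = d_{ji} = 1$. The same lemma, applied to the $q$-branch, gives $T_j \leq x_jy_i$, and we add this to $T_i \leq x_iy_j$.

Otherwise we may assume that $x_j = 0$, so that $T_j = 0$ by Lemma \ref{lem:tworoots} (i). The component $P$ of $\Gamma \setminus \{j\}$ containing $i$ is a path that ends at $\ell$. By (R2) and (R3), $x$ is a path root in $P$ that contains $i$ and ends at some vertex $m$ with $i \leq m \leq \ell$. Hence $x_i = 1$ and $T_i = y'_m > 0$, and \eqref{eq:goal} becomes
$$
d_{ij}\,y'_m \leq y_j .
$$
If $y_j$ were zero, then $y$ would also be a path root in $P$ containing $i$, and it would end at $m$ because $y'_m > 0$. Two positive roots of type $A$ with the same final vertex are never orthogonal, so we must have $y_j > 0$. If $j = q$, the required inequality is now Lemma \ref{lem:oneroot} (ii). If $0 \leq j \leq i-2$, then $x = \al_{h+1} + \cdots + \al_m$ for some $j \leq h < m$, and $0 = B(x,y) = y'_m - y'_h$. Lemma \ref{lem:oneroot} (i) then gives
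$$
2y'_m = y'_h + y'_m \leq \sum_{k \geq j} y'_k = y_j,
$$
which completes the proof.
\end{proof}

\begin{theorem}[Green, Xu]\label{thm:matrices}
The matrix of any $w \in W$ acting on $M$ with respect to $\B$ has integer entries and is column sign-coherent; that is, no column contains both a positive and a negative entry.
\end{theorem}

\begin{proof}
The column indexed by $\al_i \vee \be \in \B$ lists the coordinates of the 2-root $w(\al_i) \vee w(\be)$, so Theorem \ref{thm:coherence} applies.
\end{proof}

Green and Xu also describe $\B$ in terms of the simple systems of the roots orthogonal to the various $\al_i$ \cite[Theorem 2.7]{gx}, and this is an input to their proof of sign-coherence. Here it is a consequence.

\begin{cor}\label{cor:simple}
For each vertex $i$, the set $\Pi_i = \{\be : \al_i \vee \be \in \B\}$ is linearly independent, and every positive root orthogonal to $\al_i$ is a nonnegative integral combination of $\Pi_i$.
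\end{cor}

\begin{proof}
The map $\be \mapsto \al_i \vee \be$ is linear and injective, so the first assertion follows from Theorem \ref{thm:basis}. If $y$ is a positive root orthogonal to $\al_i$, then $\al_i \vee y$ is a sum of elements of $\B$ by Theorem \ref{thm:coherence}. These have nonnegative coefficients in the standard basis, so nothing cancels, and each summand involves only standard basis elements of the form $\al_i \vee \al_k$. Each summand is therefore $\al_i \vee \be$ for some $\be \in \Pi_i$, and $y$ is the sum of these $\be$.
\end{proof}

\begin{exa}\label{exa:e8}
In type $E_8 = Y_{1,2,4}$, the highest 2-root of \cite[Theorem 6.8]{gx} is $x \vee y$, where $x$ and $y$ are given below. Each list is read outwards from the vertex $0$.
$$
\begin{array}{c|ccc}
 & \ell = 1 & \ell = 2 & \ell = 4 \\ \hline
x & 5, 3 & 5, 3, 2 & 5, 4, 3, 2, 1 \\
y & 5, 2 & 5, 4, 2 & 5, 4, 3, 2, 1 \\
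x' & 2, 3 & 2, 1, 2 & 1, 1, 1, 1, 1 \\
y' & 3, 2 & 1, 2, 2 & 1, 1, 1, 1, 1 \\
T & 12, 6 & 8, 6, 4 & 5, 4, 3, 2, 1
\end{array}
$$
By \eqref{eq:form}, we have $B(x,y) = 12 + 8 + 5 - 25 = 0$. The coordinates of types (1), (2), (3) and (4) in \eqref{eq:expansion} add up to $25$, $26$, $26$ and $218$, respectively. Their total, $295$, agrees with the height recorded in \cite[\S6]{gx}.
\end{exa}

\section*{Concluding remarks}

The identity \eqref{eq:expansion} has integer coefficients, so the basis and the matrices above are the same over any field of characteristic zero. Theorems \ref{thm:basis}, \ref{thm:coherence} and \ref{thm:matrices} thus contain \cite[Theorems 1.8, 5.1 and 5.2]{gx} in full, for all $a, b, c \geq 1$. We have not revisited the other topics of that paper, such as the existence of highest 2-roots and the submodule structure of $M$.

It would be interesting to know whether the canonical bases for products of more than two orthogonal roots in \cite{green, gx2} have coordinates that can be written as explicitly as those in \eqref{eq:expansion}.

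\end{document}
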